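\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\d{{\rm d}}\def\e{{\rm e}}
\def\nn{\nabla}\def\si{\sigma}\def\vv{\varepsilon}\def\dd{\delta}
\def\Hess{{\rm Hess}}

\title{\bf Necessary and Sufficient Conditions for Functional Inequalities of Convolution Probability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu(\d x)=\e^{-V(x)}\d x$ be a probability measure on $\R^d$ whose potential obeys a one-sided second order bound, for instance a Gaussian measure, and let $\nu$ be an arbitrary probability measure. We characterize the Poincar\'e, super Poincar\'e and log-Sobolev inequalities for $\mu*\nu$ in every dimension. Let $p$ be the density of $\mu*\nu$ and $\rho(x)$ the distance from $x$ to the set $\{p\ge 2p(x)\}$. The three inequalities hold if and only if, as $|x|\to\infty$, the function $\rho$ is respectively $O(1)$, $o(1)$ and $O(|\log p|^{-1/2})$. The same function determines the optimal super Poincar\'e rate, the isoperimetry of small sets and the eigenvalue counting function, up to constants independent of $\nu$. As an application, we characterize the Lipschitz Markov chains with Gaussian noise whose invariant law satisfies the log-Sobolev inequality. In particular, the unadjusted Langevin algorithm inherits this inequality from any target whose potential has bounded Hessian.
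\end{abstract}

\section{Introduction}

The Poincar\'e and log-Sobolev inequalities for a probability measure govern the convergence to equilibrium of the associated diffusion, see \cite{BGL}. On the line, the criteria of Muckenhoupt \cite{Mu} and Bobkov and G\"otze \cite{BG} decide explicitly whether they hold. In higher dimension, the general equivalent conditions require one to estimate the capacities of all sets \cite{Ma,BR} or to find a Lyapunov function \cite{CGZ}. Outside special classes, such as log-concave measures, the explicit conditions in use are only sufficient. In this paper we give explicit necessary and sufficient conditions, in every dimension, for the law $\mu*\nu$ of a sum of two independent random vectors. No assumption is made on $\nu$.

For a probability measure $\si$ on $\R^d$ and $f\in C_b^1(\R^d)$, we consider the Poincar\'e inequality
\begin{equation}\label{P}
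\si(f^2)\le C\si(|\nn f|^2)+\si(f)^2,
\end{equation}
the super Poincar\'e inequality with rate function $\beta:(0,\infty)\to(0,\infty)$,
\begin{equation}\label{SP}
\si(f^2)\le t\,\si(|\nn f|^2)+\beta(t)\si(|f|)^2,\qquad t>0,
\end{equation}
and the log-Sobolev inequality
\begin{equation}\label{LS}
\si(f^2\log f^2)\le C\si(|\nn f|^2),\qquad \si(f^2)=1.
\end{equation}
By \cite[Corollary 3.3]{W00}, \eqref{LS} holds for some $C$ if and only if \eqref{SP} holds with $\beta(t)=\e^{c/t}$ for some $c>0$.

Zimmermann \cite{Z} proved \eqref{LS} for Gaussian convolutions of compactly supported measures on the line, using the criterion of \cite{BG}. Wang and Wang \cite{WW} gave sufficient conditions for all three inequalities for $\mu*\nu$ on $\R^d$. For $\mu$ with density proportional to $\e^{-\lambda|x|^2}$, they showed that $\nu(\e^{\theta\lambda|\cdot|^2})<\infty$ with $\theta>1$ implies \eqref{LS}, and noted that the same condition for some $\theta>0$ is necessary. Block, Jia, Polyanskiy and Rakhlin \cite{BJPR} showed that no $\theta<1$ is sufficient. Since every Gaussian $\nu$ does give \eqref{LS}, such moment conditions cannot close the gap. Dimension-free constants under sufficient conditions were obtained in \cite{BGMZ,CCN}, and general mixtures were studied in \cite{CM,CCN}. To our knowledge, no explicit characterization was known for $d\ge2$, even for Gaussian $\mu$.

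Throughout, $\mu(\d x)=\e^{-V(x)}\d x$ is a probability measure with $V\in C^1(\R^d)$. Except in Example \ref{E} and Remark 4.1(1), we make the following assumption.

\begin{enumerate}
\item[(H)] For every $R>0$ there is $\kappa_R>0$ such that, for all $x\in\R^d$ and $|h|\le R$,
$$V(x+h)\le V(x)+\langle\nn V(x),h\rangle+\kappa_R\big(1+|\nn V(x)|\big)|h|^2.$$
\end{enumerate}
By Taylor's formula, (H) holds if $\Hess_V$ is bounded above. By Gronwall's lemma, it also holds if $\|\Hess_V\|\le\kappa(1+|\nn V|)$ for some $\kappa$. Thus it covers $|x|^\alpha$ for every $\alpha>0$, $\e^{|x|}$, and all the examples in \cite{WW}, after smoothing $V$ near the origin if needed. Such a bounded change of $V$ only affects constants in the inequalities.

Let $\nu$ be any probability measure on $\R^d$ and put $\si=\mu*\nu$. Following \cite{WW}, write
$$p(x)=\int\e^{-V(x-z)}\nu(\d z),\qquad V_\nu=-\log p,\qquad \nu_x(\d z)=\frac{\e^{-V(x-z)}}{p(x)}\nu(\d z).$$
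Our criteria are stated in terms of the \emph{doubling radius} of the density,
$$\rho(x):=\inf\big\{|y-x|:\ p(y)\ge 2p(x)\big\},\qquad \inf\emptyset:=\infty.$$

\begin{thm}\label{T1}
Assume {\rm(H)}, and let $\nu$ be any probability measure on $\R^d$.
\begin{enumerate}
\item[$(1)$] $\mu*\nu$ satisfies the Poincar\'e inequality if and only if $$\limsup_{|x|\to\infty}\rho(x)<\infty.$$
\item[$(2)$] $\mu*\nu$ satisfies the super Poincar\'e inequality for some $\beta$ if and only if $$\lim_{|x|\to\infty}\rho(x)=0.$$
\item[$(3)$] $\mu*\nu$ satisfies the log-Sobolev inequality if and only if $$\limsup_{|x|\to\infty}\rho(x)^2V_\nu(x)<\infty.$$
\end{enumerate}
\end{thm}

Taking $\nu=\dd_0$, this characterizes the three inequalities for every potential whose Hessian is bounded above. For Gaussian $\mu$, condition (3) can be written with the integral that appears in the Lyapunov conditions of \cite{WW}. A condition of that kind is therefore also necessary.

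\begin{thm}\label{T2}
If $\mu$ is Gaussian with covariance $tI$, then $\mu*\nu$ satisfies the log-Sobolev inequality if and only if
$$\liminf_{|x|\to\infty}\frac1{V_\nu(x)}\int|x-z|^2\,\nu_x(\d z)>0.$$
\end{thm}

We also show that for $\mu*\nu$ the Poincar\'e and log-Sobolev inequalities are equivalent to the Cheeger and Gaussian isoperimetric inequalities respectively. Such equivalences are classical under a lower curvature bound \cite{L}, but $\Hess_{V_\nu}$ need not be bounded below. Our constants depend on $d$, so the results do not replace the dimension-free estimates of \cite{BGMZ,CCN}.

The idea of reading spectral information from a local length scale goes back to Fefferman and Phong \cite{F}; see also \cite{S}, and \cite{HN} for Witten Laplacians with polynomial potentials. Those works use regularity of the potential that is not available for $V_\nu$. Instead, at each point we split the translates of $\mu$ into steep and flat ones. Mass in a steep translate can be moved along its own gradient. The flat translates keep $p$ from dropping nearby, so their mass can be moved along straight lines to a place where $p$ is much larger.

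Sections 2, 3 and 4 treat the Poincar\'e, super Poincar\'e and log-Sobolev inequalities in turn. Balls $B(x,r)$ are open, and $|E|$ is the Lebesgue measure of $E$. For Lipschitz $f$, $|\nn f|$ is the local Lipschitz constant. Inequalities \eqref{P}--\eqref{LS} extend to bounded Lipschitz functions by mollification. The letters $c,C$ denote positive constants that may change from line to line.

\section{Poincar\'e Inequality}

For a Borel set $A$ with $\vv$-neighborhood $A_\vv$, let
$$\si^+(A)=\liminf_{\vv\downarrow0}\frac{\si(A_\vv)-\si(A)}{\vv},\qquad a(A)=\min\{\si(A),1-\si(A)\}.$$

\begin{thm}\label{TP}
The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $\si$ satisfies \eqref{P} for some $C$.
\item[$(2)$] There is $c>0$ such that $\si^+(A)\ge c\,a(A)$ for all Borel sets $A$.
\item[$(3)$] $\limsup_{|x|\to\infty}\rho(x)<\infty$.
\end{enumerate}
\end{thm}

The proof rests on two lemmas, which are used again in the later sections. Put $\dd_0=\min\{1,1/(4\kappa_1)\}$. For $u\in\R^d$, choose measurably a unit vector $v(u)$ with $\nn V(u)=-|\nn V(u)|v(u)$.

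\begin{lem}\label{L1}
$(1)$ For $u\in\R^d$, $s\in[0,\dd_0]$ and $w\in B(\frac34v(u),\frac14)$,
$$V(u+sw)\le V(u)-\tfrac s4|\nn V(u)|+1.$$
$(2)$ There is $c_d>0$, depending only on $d$, with the following property. Let $x\in\R^d$, $D\ge0$, $s\in(0,\dd_0]$ and $\eta=\nu_x(\{z:|\nn V(x-z)|\ge D\})$. Then $B(x,s)$ contains a ball of radius $s/8$ on which $p\ge c_d\,\eta\,\e^{Ds/4}p(x)$.
\end{lem}

\begin{proof}
We have $|w|\le1$ and $\langle w,v(u)\rangle\ge\frac12$. So (H) and $\kappa_1s\le\frac14$ give (1).

Let $v_1,\dots,v_m$ be a $\frac18$-net of the unit sphere. For some $j$, the set of $z$ with $|\nn V(x-z)|\ge D$ and $|v(x-z)-v_j|\le\frac18$ has $\nu_x$-measure at least $\eta/m$. For these $z$ we have $B(\frac34v_j,\frac18)\subset B(\frac34v(x-z),\frac14)$. Hence (1) gives $p(x+sw)\ge\frac\eta m\e^{Ds/4-1}p(x)$ for all $w\in B(\frac34v_j,\frac18)$.
\end{proof}

Part (1) shows that $\e^{-V(u)}\le C\mu(B(u,1))$, so $\e^{-V}$ is bounded and vanishes at infinity. Therefore $p$ is continuous, positive and vanishes at infinity. Part (2) with $D=0$ gives
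\begin{equation}\label{fat}
\si(B(x,s))\ge c\,s^dp(x),\qquad x\in\R^d,\ s\in(0,\dd_0].
\end{equation}

For $g\ge0$, let $M_sg(x)$ be the average of $g$ over $B(x,s)$, and let $S_sg=\int_0^1M_{\tau s}g\,\d\tau$. Both operators preserve the Lebesgue integral of $g$. We will use
\begin{equation}\label{seg}
|f(x)-f(y)|\le s\int_0^1|\nn f|\big(x+\tau(y-x)\big)\d\tau,\qquad y\in B(x,s).
\end{equation}
Note also that if $E\subset B(x,s)$ and $|E|\ge\theta|B(x,s)|$, then the average of $\int_0^1g(x+\tau(y-x))\d\tau$ over $y\in E$ is at most $\theta^{-1}S_sg(x)$.

\begin{lem}\label{L2}
For every $L\ge1$ there are $k\in\mathbb N$ and $c,C>0$, depending only on $d$, $L$ and the constants in {\rm(H)}, with the following property. For each $r\in(0,L]$ there are a Borel set $\Omega$ and a Borel function $q$ with $0\le q\le p$ such that:
\begin{enumerate}
\item[{\rm(a)}] $p\ge c\,q(x)$ on $B(x,r)$, for every $x\in\R^d$;
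\item[{\rm(b)}] for every $x\in\Omega$ there is $y$ with $|y-x|\le kr$, $\rho(y)\ge r$ and $p(y)<2^kq(x)$;
\item[{\rm(c)}] for every bounded Lipschitz function $f$,
$$\si(|f|)\le Cr\,\si(|\nn f|)+2\int_\Omega|f|q\,\d x.$$
\end{enumerate}
\end{lem}

\begin{proof}
Choose $\Lambda$ and $k$ so that
$$4^d\e^{1-\Lambda/4}\le\frac14,\qquad \frac{2^{-k}}{c_d\theta}\le\frac14,\quad\text{where }\ \theta:=\Big(\frac{\dd_0}{8(k+1)L}\Big)^d.$$
Put $\dd=\dd_0r/L$ and $R=(k+1)r$, so that $\dd\le\min\{\dd_0,r\}$. Call $z$ \emph{flat at} $x$ if $|\nn V(x-z)|<\Lambda/\dd$, and \emph{steep at} $x$ otherwise. Define
$$q(x)=\int_{\{z\text{ flat at }x\}}\e^{-V(x-z)}\nu(\d z),\qquad \Omega=\Big\{x:\max_{|y-x|\le kr}p(y)<2^kq(x)\Big\}.$$

(i) Proof of (a). If $z$ is flat at $x$ and $|h|\le R$, then (H) gives
$$V(x-z+h)-V(x-z)\le\frac{\Lambda R}\dd+\kappa_{(k+1)L}\Big(1+\frac\Lambda\dd\Big)R^2.$$
The right side is bounded uniformly in $r$, because $R/\dd=(k+1)L/\dd_0$ and $R\le(k+1)L$. Hence
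\begin{equation}\label{flat}
p\ge c\,q(x)\quad\text{on }B(x,R).
\end{equation}

(ii) Proof of (b). Let $x_0=x\in\Omega$. As long as $\rho(x_j)<r$, pick $x_{j+1}\in B(x_j,r)$ with $p(x_{j+1})\ge2p(x_j)$. If $x_k$ were reached, then $p(x_k)\ge2^kp(x)\ge2^kq(x)$, contrary to $x\in\Omega$. So $\rho(x_j)\ge r$ for some $j<k$, and we take $y=x_j$.

(iii) The steep part. Let $z$ be steep at $x$ and $w\in B(\frac34v(x-z),\frac14)$. By Lemma \ref{L1}(1),
$$\e^{-V(x-z)}\le\e^{1-\Lambda/4}\e^{-V(x+\dd w-z)},\qquad \e^{-V(x-z)}\le\e\cdot\e^{-V(x+\tau\dd w-z)}$$
for $\tau\in[0,1]$. Multiply \eqref{seg}, with $y=x+\dd w$, by $\e^{-V(x-z)}$. Then average over $w$, which ranges over a fraction $4^{-d}$ of the unit ball, and integrate over the steep $z$. This yields
\begin{equation}\label{st}
|f(x)|(p-q)(x)\le\tfrac14M_\dd(|f|p)(x)+4^d\e\,\dd\,S_\dd(|\nn f|p)(x).
\end{equation}

(iv) The flat part. Let $x\notin\Omega$, and choose $y$ with $|y-x|\le kr$ and $p(y)\ge2^kq(x)$. By Lemma \ref{L1}(2) with $D=0$, there is a ball $E\subset B(y,\dd)\subset B(x,R)$ of radius $\dd/8$ on which $p\ge c_d2^kq(x)$. Note that $|E|=\theta|B(x,R)|$. Averaging \eqref{seg} over $E$ and using \eqref{flat}, we obtain
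\begin{equation}\label{fl}
|f(x)|q(x)\le\tfrac14M_R(|f|p)(x)+\frac R{c\,\theta}S_R(|\nn f|p)(x).
\end{equation}

Integrating \eqref{st} over $\R^d$ and \eqref{fl} over $\Omega^c$ gives
$$\si(|f|)\le\tfrac12\si(|f|)+Cr\,\si(|\nn f|)+\int_\Omega|f|q\,\d x,$$
which proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TP}]
$(3)\Rightarrow(2)$. Choose $r=L\ge1$ such that $\{\rho\ge r\}$ is bounded. By Lemma \ref{L2}(b), $\Omega$ lies in a ball $B$, on which $p$ is bounded above and away from zero. Let $m_f$ be the Lebesgue average of $f$ over $B$. Lemma \ref{L2}(c) for $f-m_f$ and the $L^1$-Poincar\'e inequality on $B$ give
$$\si(|f-m_f|)\le C\si(|\nn f|).$$
Apply this to $f_\vv=(1-{\rm dist}(\cdot,A)/\vv)^+$. If $\si^+(A)<\infty$, then
\begin{equation}\label{app}
\si(A_\vv)\to\si(A),\qquad f_\vv\to1_A\text{ in }L^1(\si),\qquad \liminf_{\vv\downarrow0}\si(|\nn f_\vv|)\le\si^+(A).
\end{equation}
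Since $\inf_m\si(|1_A-m|)=a(A)$, we get (2).

$(2)\Rightarrow(1)$ is Cheeger's inequality, see \cite[Section 8.5]{BGL}.

$(1)\Rightarrow(3)$. By \eqref{P}, $\si(f^2)\le2C\si(|\nn f|^2)$ whenever $\si(f\ne0)\le\frac12$. Fix an integer $L\ge2$ and let $m_j=\si(B(x,j))$. For large $|x|$ we have $m_L\le\frac12$. The test functions $\min\{1,(j+1-|\cdot-x|)^+\}$ then give $m_j\le2C(m_{j+1}-m_j)$ for $1\le j<L$. By \eqref{fat},
$$m_L\ge c\Big(1+\frac1{2C}\Big)^{L-1}p(x).$$
If $\rho(x)\ge L$, we also have $m_L\le2|B(0,1)|L^dp(x)$. These bounds are incompatible once $L$ is large, independently of $x$. For such an $L$, $\rho(x)<L$ whenever $|x|$ is large.
\end{proof}

\section{Super Poincar\'e Inequality}

Let $\beta_\si(t)\in(0,\infty]$ be the smallest constant for which \eqref{SP} holds at $t$. The closure of $(\si(|\nn f|^2),C_b^1(\R^d))$ defines a nonnegative self-adjoint operator on $L^2(\si)$. Let $N(\lambda)$ be the dimension of its spectral subspace for $[0,\lambda)$. We compare these quantities with
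$$b(r):=\inf\{p(x):\rho(x)\ge r\}$$
and with $P(r)$, the supremum of the numbers of disjoint balls of radius $r$ centered in $\{\rho\ge r\}$. This set is nonempty, since it contains the maximum points of $p$. It is bounded if and only if $b(r)>0$.

\begin{thm}\label{TS}
There are $c,C>0$, depending only on $d$ and the constants in {\rm(H)}, such that the following hold for every $\nu$ and every $r\in(0,1]$.
\begin{enumerate}
\item[$(1)$] $c\,\beta_\si(Cr^2)\le\dfrac1{r^db(r)}\le C\beta_\si(cr^2)$, with $1/0=\infty$.
\item[$(2)$] If $a(A)<c\,r^db(r)$, then $\si^+(A)\ge c\,a(A)/r$. Conversely, if $\rho(x)\ge r$, then $A=B(x,r/2)$ satisfies $\si(A)\le Cr^dp(x)$ and $\si^+(A)\le C\si(A)/r$.
\item[$(3)$] $c\,N(cr^{-2})\le P(r)\le N(Cr^{-2})$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Test functions. Let $\rho(x)\ge r$. Then $p<2p(x)$ on $B(x,r)$, while $\si(B(x,r/2))\ge cr^dp(x)$ by \eqref{fat}. This proves the second assertion of (2). It also shows that $f_x=\min\{1,2(1-|\cdot-x|/r)^+\}$ satisfies
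$$\si(|\nn f_x|^2)\le C_1r^{-2}\si(f_x^2),\qquad \si(f_x\ne0)\le Cr^dp(x).$$
Use $f_x$ in \eqref{SP} with $t=r^2/(2C_1)$, together with $\si(f_x)^2\le\si(f_x\neq0)\si(f_x^2)$. We get $\beta_\si(t)\ge c/(r^dp(x))$, which proves the second inequality in (1). Applying the min-max principle to functions $f_x$ with disjoint supports gives the second inequality in (3).

(b) Functions with small support. Assume $b(r)>0$ and apply Lemma \ref{L2} with $L=1$. For $x\in\Omega$, parts (a) and (b) of that lemma give $p\ge c2^{-k}b(r)$ on $B(x,r)$. Hence there is $c_1>0$ such that, with $a:=c_1r^db(r)$, every $f$ with $\si(f\ne0)\le a$ vanishes on at least half of $B(x,r)$. Averaging \eqref{seg} over that half gives
$$|f(x)|q(x)\le Cr\,S_r(|\nn f|p)(x),\qquad x\in\Omega.$$
By Lemma \ref{L2}(c), we conclude that
\begin{equation}\label{FK}
\si(|f|)\le C_2r\,\si(|\nn f|)\quad\text{whenever }\si(f\ne0)\le a.
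\end{equation}
Taking $f=f_\vv$ or $1-f_\vv$, as in \eqref{app}, proves the first assertion of (2).

We next use the truncation argument of \cite{BCLS}. For nonzero $f\in C_b^1$, let $s=\si(|f|)/a$ and $g=(|f|-s)^+$. Then $\si(g\ne0)\le a$. So \eqref{FK} for $g^2$ and the Cauchy--Schwarz inequality give $\si(g^2)\le4C_2^2r^2\si(|\nn f|^2)$. Since $f^2\le g^2+2s|f|$, we obtain $\beta_\si(4C_2^2r^2)\le2/a$. This is the first inequality in (1).

(c) Eigenvalues. Assume $P(r)<\infty$. By Lemma \ref{L2}(b), $\Omega$ is covered by $P(r)$ balls of radius $(k+2)r$. So it meets at most $CP(r)$ cubes of a grid of cubes of diameter $r/2$. Suppose $f\in C_b^1$ has Lebesgue mean zero on each of these cubes. By \eqref{seg}, Jensen's inequality and Lemma \ref{L2}(a),
$$f(x)^2q(x)\le Cr^2S_r(|\nn f|^2p)(x),\qquad x\in\Omega.$$
Lemma \ref{L2}(c) for $f^2$ now gives $\si(f^2)\le Cr\,\si(|f||\nn f|)+Cr^2\si(|\nn f|^2)$, and hence $\si(f^2)\le C_3r^2\si(|\nn f|^2)$. This holds on a subspace of the core $C_b^1$ of codimension at most $CP(r)$. The min-max principle yields $N(1/(C_3r^2))\le CP(r)$.
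\end{proof}

\begin{cor}\label{CS}
$(1)$ $\si$ satisfies \eqref{SP} for some $\beta$ if and only if $\rho(x)\to0$ as $|x|\to\infty$.

$(2)$ Let $s>0$. Then $\si$ satisfies \eqref{SP} with $\beta(t)=\exp(c(1+t^{-1/s}))$ for some $c>0$ if and only if $\limsup_{|x|\to\infty}\rho(x)^2V_\nu(x)^s<\infty$.
\end{cor}

\begin{proof}
The function $\beta_\si$ is non-increasing. By Theorem \ref{TS}(1), it is finite everywhere if and only if $b(r)>0$ for all $r\in(0,1]$. This proves (1). Likewise, the stated rate holds if and only if, for some $C$,
\begin{equation}\label{br}
b(r)\ge\exp(-Cr^{-2/s}),\qquad r\in(0,1].
\end{equation}
By the definition of $b$, \eqref{br} says that $V_\nu(x)\le C\min\{\rho(x),1\}^{-2/s}$ for all $x$. As $V_\nu$ is continuous and tends to infinity, this is equivalent to the condition in (2).
\end{proof}

The next consequence removes the further conditions on $V$ that are imposed in \cite{WW} for compactly supported $\nu$.

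\begin{cor}\label{CC}
Let $\nu$ have compact support. If $\mu$ satisfies the Poincar\'e inequality, or one of the two properties in Corollary $\ref{CS}$, then so does $\mu*\nu$.
\end{cor}

\begin{proof}
Let $\rho_0$ be the doubling radius of $\e^{-V}$, and let ${\rm supp}\,\nu\subset B(0,R)$. In every case we can fix $L\ge1$ with $\limsup_{|x|\to\infty}\rho_0(x)<L$. Suppose that $r\le L$ and $\rho_0<r$ on $B(x,R+kL)$. For $z\in{\rm supp}\,\nu$, double the density $k$ times starting from $x-z$, and then use \eqref{fat} for $\mu$. This gives
$$\mu\big(B(x-z,(k+1)r)\big)\ge c\,2^k(\dd_0r/L)^d\e^{-V(x-z)}.$$
Integrate in $z$. For a fixed large $k$, independent of $x$ and $r$, the average of $p$ over $B(x,(k+1)r)$ is then at least $2p(x)$. Hence $\rho(x)\le(k+1)r$. By Theorem \ref{TP} and Corollary \ref{CS}(1), this settles the first two cases.

For the last case, Lemma \ref{L1}(1) gives $|\nn V|\le C(1+V-\min V)$. So (H) implies, for large $|x|$,
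$$V_\nu(x)\le\max_{|z|\le R}V(x-z)\le CV(y),\qquad y\in B(x,R+kL).$$
We may therefore take $r=CV_\nu(x)^{-s/2}$.
\end{proof}

\section{Log-Sobolev Inequality}

Together with Theorem \ref{TP} and Corollary \ref{CS}(1), the next result proves Theorem \ref{T1}.

\begin{thm}\label{TL}
The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $\si$ satisfies \eqref{LS} for some $C$.
\item[$(2)$] There is $c>0$ such that $\si^+(A)\ge c\,a(A)\sqrt{\log(1/a(A))}$ whenever $a(A)>0$.
\item[$(3)$] $\limsup_{|x|\to\infty}\rho(x)^2V_\nu(x)<\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary \ref{CS}(2) with $s=1$ shows that (1) implies (3). Conversely, (3) gives $\beta_\si(t)\le\e^{c(1+1/t)}$. By Theorem \ref{TP} it also gives $\beta_\si(t)\le1$ for large $t$. So $\beta_\si(t)\le\e^{c'/t}$ for all $t$, which is (1).

Assume (3), so that \eqref{br} holds with $s=1$. When $a(A)$ is small, apply Theorem \ref{TS}(2) with $r=C'/\sqrt{\log(1/a(A))}$ and $C'$ large. For the remaining sets use Theorem \ref{TP}(2). This proves (2).

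Finally, apply (2) to $B(x,r/2)$ with $r=\min\{\rho(x),1\}$. By Theorem \ref{TS}(2), $V_\nu(x)\le Cr^{-2}$ for large $|x|$, which is (3).
\end{proof}

\subsection{Gaussian and Power Potentials}

In this subsection $V\in C^2(\R^d)$ and $V(x)=\lambda|x|^\alpha+{\rm const}$ for $|x|\ge1$, where $\lambda>0$ and $\alpha>1$. We ask when $\mu*\nu$ satisfies \eqref{SP} with the rate of $\mu$ itself, namely
\begin{equation}\label{rate}
\beta(t)=\exp\Big(c\big(1+t^{-\frac\alpha{2(\alpha-1)}}\big)\Big)\quad\text{for some }c>0.
\end{equation}
For $\alpha=2$ this is equivalent to \eqref{LS}, by Corollary \ref{CS} and Theorem \ref{TL}. So the following result contains Theorem \ref{T2}.

\begin{thm}\label{TA}
The following statements are equivalent.
\begin{enumerate}
\item[$(1)$] $\mu*\nu$ satisfies \eqref{SP} with the rate \eqref{rate}.
\item[$(2)$] There is $\eta>0$ such that $\nu_x(\{z:|x-z|\ge\eta V_\nu(x)^{1/\alpha}\})\ge\eta$ for all large $|x|$.
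\item[$(3)$] $\liminf_{|x|\to\infty}V_\nu(x)^{-1}\int|x-z|^\alpha\nu_x(\d z)>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $|x|$ be large and put $\ell=V_\nu(x)^{1/\alpha}$. Fix $C_0$ such that $V(y-z)\ge2V_\nu(x)$ whenever $|x-z|>C_0\ell$ and $|y-x|\le1$. The region $|x-z|>C_0\ell$ contributes $o(1)$ to the integral in (3). Hence (2) and (3) are equivalent. By Corollary \ref{CS}(2), statement (1) means that $\rho(x)=O(\ell^{1-\alpha})$.

Assume (2). Then $|\nn V(x-z)|\ge D:=c\ell^{\alpha-1}$ on a set of $\nu_x$-measure at least $\eta$. Lemma \ref{L1}(2) with $s=C/D$ and $C$ large gives $\rho(x)\le C/D$.

Assume (1), and choose $y$ with $p(y)\ge2p(x)$ and $|y-x|\le C\ell^{1-\alpha}$. If $|x-z|\le\tau\ell$, then $V(x-z)-V(y-z)\le C_1(\tau+1/\ell)^{\alpha-1}$. Splitting the integral defining $p(y)$ at $|x-z|=\eta\ell$ and at $|x-z|=C_0\ell$, we get
$$2\le\frac{p(y)}{p(x)}\le\e^{C_1(\eta+1/\ell)^{\alpha-1}}+\e^{C_1(C_0+1)^{\alpha-1}}\nu_x(\{|x-z|\ge\eta\ell\})+\e^{-V_\nu(x)}.$$
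For small $\eta$ and large $|x|$, the first and last terms add up to at most $3/2$. This gives (2).
\end{proof}

We can now describe exactly what moment conditions give. For $\alpha=2$, part (1) below is the theorem of \cite{WW} quoted in the Introduction. Part (2) settles the endpoint left open by \cite{WW,BJPR}. Sparse atomic measures were used for a similar purpose in \cite{BJPR}.

\begin{cor}\label{CT}
Suppose that $\nu(\e^{\theta\lambda|\cdot|^\alpha})<\infty$ for some $\theta>0$.
\begin{enumerate}
\item[$(1)$] If $\theta>1$, then $\mu*\nu$ satisfies \eqref{SP} with the rate \eqref{rate}.
\item[$(2)$] If $\theta=1$, then $\mu*\nu$ satisfies \eqref{P}, but the rate \eqref{rate} may fail.
\item[$(3)$] If $\theta<1$, then \eqref{P} may fail.
\end{enumerate}
\end{cor}

\begin{proof}
Choose $R\ge1$ with $\nu(B(0,R))\ge\frac12$. Then
\begin{equation}\label{up}
V_\nu(x)\le\lambda(|x|+R)^\alpha+C.
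\end{equation}
Let $\theta>1$ and choose $\eta>0$ with $\theta(1-\eta)^\alpha>1$. Markov's inequality gives
$$\nu_x(B(x,\eta|x|))\le C\exp\big(\lambda(|x|+R)^\alpha-\theta\lambda(1-\eta)^\alpha|x|^\alpha\big)\to0.$$
With \eqref{up}, this verifies Theorem \ref{TA}(2).

Let $\theta=1$. Since $|\nn V|\to\infty$, Lemma \ref{L1}(2) provides $R_1$ such that $\rho(x)\le\dd_0$ whenever $\nu_x(B(x,R_1))\le\frac12$. At all other points,
$$p(x)\le C\nu(B(x,R_1))=o\big(\e^{-\lambda(|x|-R_1)^\alpha}\big).$$
By \eqref{up}, the point $y=(1-(R+R_1)/|x|)x$ then has $p(y)\ge2p(x)$ for large $|x|$. So $\rho$ is bounded at infinity and \eqref{P} holds.

For the counterexamples let $\theta\le1$, fix a unit vector $v$, and put
$$\nu=\sum_{k\ge0}w_k\dd_{r_kv},\qquad r_0=0,\qquad w_k=2^{-k}\e^{-\theta\lambda r_k^\alpha}\quad(k\ge1),$$
with $w_0=1-\sum_{k\ge1}w_k$. The numbers $r_k$ are chosen inductively and increase very fast. In particular, the atoms after the $k$-th have negligible total weight in the estimates at stage $k$.

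If $\theta=1$, let $x_k=(r_k+r_{k-1}+1)v$. The earlier atoms contribute at most $C\e^{-\lambda(r_k+1)^\alpha}$ to $p(x_k)$, and the $k$-th contributes $cw_k\e^{-\lambda(r_{k-1}+1)^\alpha}$. Since $(r+1)^\alpha-r^\alpha\to\infty$, we can arrange that $\nu_{x_k}(\{r_kv\})\to1$ and $r_{k-1}=o(r_k)$. As $V_\nu(x_k)\ge\lambda r_k^\alpha-C$, Theorem \ref{TA}(2) fails.

If $\theta<1$, we can arrange that on $B(r_kv,k)$ the other atoms contribute at most $\frac12w_k\max\e^{-V}$ to $p$. At a maximum point $x$ of $\e^{-V(\cdot-r_kv)}$ we then have $\rho(x)\ge k-1$. So \eqref{P} fails.
\end{proof}

Let $\gamma_t$ be the centered Gaussian measure with covariance $tI$, and let $p_t$ be the density of $\gamma_t*\nu$. Since \eqref{LS} is preserved by convolution with a Gaussian measure, the times at which $\gamma_t*\nu$ satisfies it form a half-line, possibly empty. Its endpoint can be found by testing unit balls.

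\begin{cor}\label{CH}
Let $t>0$. The measure $\gamma_s*\nu$ satisfies \eqref{LS} for some $s\in(0,t)$ if and only if there are $C,\vv>0$ such that
\begin{equation}\label{ball}
\nu(B(x,1))\le Cp_t(x)^{1+\vv},\qquad x\in\R^d.
\end{equation}
\end{cor}

\begin{proof}
Suppose $\gamma_s*\nu$ satisfies \eqref{LS} with $s<t$. By Theorem \ref{TA}(2), for large $|x|$ a fixed fraction of the integral defining $p_s(x)$ comes from the set $|x-z|^2\ge\eta^2\log(1/p_s(x))$. Hence $p_t\ge cp_s^{1-c'}$ for some $c'\in(0,1)$. Since $\nu(B(x,1))\le Cp_s(x)$, we get \eqref{ball}.

Conversely, Jensen's inequality gives $p_s\ge cp_t^{t/s}$. So for some $s<t$, \eqref{ball} holds with $p_s$ in place of $p_t$ and a smaller $\vv$. For $\tau>0$ we have $|x-z|^2\le(1+\tau)|y-z|^2+(1+1/\tau)|x-y|^2$. Jensen's inequality again gives
$$p_s(y)\le Cp_s(x)^{1/(1+\tau)}\e^{|x-y|^2/(2s\tau)}.$$
Put $m=\log(1/p_s(x))$, and choose first $\tau$ and then $\eta$ small. Then $\nu(B(y,1))\le C\e^{-(1+\vv/2)m}$ for all $y\in B(x,\eta\sqrt m)$. Covering this ball by unit balls, we obtain, for $\mu=\gamma_s$,
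$$\nu_x(B(x,\eta\sqrt m))\le Cm^{d/2}\e^{-\vv m/2}\to0.$$
Theorem \ref{TA} finishes the proof.
\end{proof}

\subsection{Markov Chains with Gaussian Noise}

Let $F\in C^1(\R^d;\R^d)$ with $\|\nn F\|\le K$, and let $F^n$ be its $n$-th iterate. Consider the chain
\begin{equation}\label{chain}
X_k=F(X_{k-1})+\xi_k,
\end{equation}
where the $\xi_k$ are independent with law $\gamma_t$. The transition density is positive, so there is at most one invariant probability measure $\pi$. It has the form $\pi=\gamma_t*\nu$ with $\nu=\pi\circ F^{-1}$. Although $\pi$ is not explicit, both directions of our criterion apply to it.

\begin{thm}\label{TM}
The chain \eqref{chain} has an invariant probability measure satisfying the log-Sobolev inequality if and only if
\begin{equation}\label{stab}
\limsup_{|x|\to\infty}\frac{|F^n(x)|}{|x|}<1\quad\text{for some }n\ge1.
\end{equation}
\end{thm}

\begin{proof}
(a) Sufficiency. By \eqref{stab} and the Lipschitz bound, there is $\theta\in(0,1)$ with $|X_n|\le\theta|X_0|+C(1+\sum_{k\le n}|\xi_k|)$. Hence
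\begin{equation}\label{it}
|X_{jn}|\le\theta^j|X_0|+\sum_{i=1}^j\theta^{j-i}\zeta_i,\qquad \zeta_i:=C\Big(1+\sum_{(i-1)n<k\le in}|\xi_k|\Big).
\end{equation}
So the laws of the $X_k$ are tight, and $\pi$ exists by the Feller property. Start the chain from $\pi$. Letting $j\to\infty$ in \eqref{it} shows that $|X_0|$ is stochastically dominated by $\sum_{i\ge1}\theta^{i-1}\zeta_i$. Thus $\pi(\e^{a|\cdot|^2})<\infty$ for some $a>0$.

Put $m=jn$, and let $\E_x$ denote expectation given $X_m=x$. Then $\E_x|\xi_m|^2=\int|x-z|^2\nu_x(\d z)$. The conditional law of $(X_0,\dots,X_{m-1})$ has density at most $(2\pi t)^{-d/2}/p(x)$ with respect to its unconditional law. So all conditional moments are finite, and Jensen's inequality gives
$$a\E_x|X_0|^2\le V_\nu(x)+C_1,$$
with $C_1$ independent of $m$.

For $1\le k<m$, the conditional density depends on $X_k$ through the factor $\exp(-(|\xi_k|^2+|\xi_{k+1}|^2)/(2t))$. Integration by parts in $X_k$ gives
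$$\E_x\big\langle\xi_k,\ \xi_k-\nn F(X_k)^{\rm T}\xi_{k+1}\big\rangle=td.$$
Therefore $\E_x|\xi_k|^2\le2td+K^2\E_x|\xi_{k+1}|^2$. Combining these bounds with \eqref{it}, we obtain
$$|x|^2\le\frac{2\theta^{2j}}a\big(V_\nu(x)+C_1\big)+C(j)\big(1+\E_x|\xi_m|^2\big).$$
By \eqref{up}, $V_\nu(x)\le C_2(1+|x|^2)$. Choose $j$ with $2C_2\theta^{2j}/a\le\frac12$. Then $V_\nu(x)\le C(1+\E_x|\xi_m|^2)$, and Theorem \ref{T2} gives \eqref{LS}.

(b) Necessity. By Herbst's argument \cite[Section 5.4]{BGL}, $\pi(\e^{a|\cdot|^2})<\infty$ for some $a>0$. Together with \eqref{fat} and \eqref{up}, this gives
\begin{equation}\label{quad}
c|x|^2-C\le V_\nu(x)\le C(1+|x|^2).
\end{equation}
Let $m=V_\nu(y)$ be large and $\eta\in(0,\frac12)$. Starting from $y$, double the density repeatedly until a point $y'$ with $V_\nu(y')\le(1-\eta)m$ is reached. This takes at most $1+\eta m/\log2$ steps. By Theorem \ref{TL}, each step can be taken of length at most $C/\sqrt m$. So $|y'-y|\le C_3\eta\sqrt m+1$.

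By \eqref{fat}, $\pi(B(y',1))\ge c\e^{-(1-\eta)m}$, and $F$ maps this ball to within $K(C_3\eta\sqrt m+2)$ of $F(y)$. The invariance of $\pi$ yields
$$p(F(y))\ge c\exp\big(-(1-\eta)m-K^2C_3^2\eta^2m/t\big).$$
Fixing $\eta$ small, we obtain $V_\nu(F(y))\le(1-\eta/2)V_\nu(y)+C$ for all $y$. Iterating and using \eqref{quad} proves \eqref{stab}.
\end{proof}

The unadjusted Langevin algorithm for $\mu$ with step size $h$ is the chain \eqref{chain} with $F(x)=x-h\nn V(x)$ and $t=2h$. The log-Sobolev inequality for its invariant law appears as a hypothesis in the analysis of Vempala and Wibisono \cite{VW}. It follows from the inequality for the target, although we obtain no dimension-free constant.

\begin{cor}\label{CU}
Let $V\in C^2(\R^d)$ with $\|\Hess_V\|\le K$, and let $0<h<2/K$. The unadjusted Langevin algorithm has an invariant probability measure satisfying \eqref{LS} if and only if $\mu$ satisfies \eqref{LS}.
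\end{cor}

\begin{proof}
For $\nu=\dd_0$, Taylor's formula shows that $\rho(x)$ is comparable to $1/|\nn V(x)|$ as soon as one of them is small. By Theorem \ref{TL}, $\mu$ satisfies \eqref{LS} if and only if
\begin{equation}\label{PL}
V\le C(1+|\nn V|^2).
\end{equation}
In that case $V$ satisfies \eqref{quad}, by Herbst's argument, \eqref{fat} and the Hessian bound. Moreover, for some $\vv\in(0,1)$,
$$V(F(y))\le V(y)-h(1-hK/2)|\nn V(y)|^2\le(1-\vv)V(y)+C.$$
This gives \eqref{stab}.

Conversely, $|F^n(y)-y|\le C(n)|\nn V(y)|$. So \eqref{stab} forces $|\nn V(y)|\ge c|y|$ for large $|y|$. Since $V\le C(1+|\cdot|^2)$, we get \eqref{PL}. It remains to apply Theorem \ref{TM}.
\end{proof}

Corollary \ref{CC} and Theorem \ref{TL} show that, under (H), the log-Sobolev inequality is stable under convolution with compactly supported measures. It is observed in \cite{WW} that this stability fails for $\mu=\dd_0$. Without (H), it fails even for a smooth, uniformly convex potential on the line.

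\begin{exa}\label{E}
Let $d=1$ and $V(x)={\rm const}+\exp(\e^{x^2})$. There is a probability measure $\nu$ on $[0,1]$ such that $\mu*\nu$ does not satisfy \eqref{LS}.
\end{exa}

\begin{proof}
Let $\vv_k=2^{-k}$, $z_k=1-\vv_k$ and $\nu=\sum_{k\ge0}w_k\dd_{z_k}$. For $k\ge1$ and numbers $y_k$ increasing very fast, put
$$w_k=\e^{-V(y_k+\vv_k/2)},\qquad r_k=\frac1{V'(y_k+\vv_k/4)},\qquad m_k=w_k\e^{-V(y_k)},$$
and let $w_0=1-\sum_{k\ge1}w_k$. We may assume $r_k<\vv_k/4$.

On $I_k=B(z_k+y_k,r_k)$, the $k$-th atom contributes between $m_k/\e$ and $\e\,m_k$ to $p$. The earlier atoms contribute at most $\e^{-V(y_k+3\vv_k/4)}$, which is at most $m_k$ if $y_k$ is large. The later atoms contribute at most $m_k$ if the later $y_j$ are large.

So a tent function $f$ on $I_k$ with $\si(f^2)=1$ has $\si(|f'|^2)\le Cr_k^{-2}$. By Jensen's inequality,
$$\si(f^2\log f^2)\ge\log\frac1{\si(I_k)}\ge V(y_k+\vv_k/2)-C.$$
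For fixed $\vv>0$, $V(y+\vv/2)/V'(y+\vv/4)^2\to\infty$ as $y\to\infty$. Hence the $y_k$ can be chosen so that \eqref{LS} fails.
\end{proof}

\paragraph{Remark 4.1} (1) Theorem \ref{T1} also needs some assumption on $V$. Add to $x^2$ on the line a sequence of sufficiently thin and high bumps going to infinity. Then $\rho(x)=O(1/|x|)$ still holds for $\nu=\dd_0$, while \eqref{P} fails by Muckenhoupt's criterion.

(2) The proofs of Theorems \ref{TP}, \ref{TS} and \ref{TL} do not use that the components of $\mu*\nu$ are translates of one another. They apply to any mixture of probability densities $\e^{-V_z}$ whose potentials satisfy (H) with common constants.

\end{document}
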